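# Propagation of chaos for semilinear SPDEs at the endpoint, with optimal deviation speeds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove propagation of chaos in the $p$-Wasserstein distance on path space for semilinear SPDEs with continuous coefficients. For quasi-contractive semigroups the noise kernel need only be square integrable. The initial empirical measures need only converge in the same $p$-Wasserstein distance, for any $p\ge1$. The semigroup need not be compact. We also prove deviation bounds with optimal speed in the number of particles. Finally, we construct a semigroup with $\int_0^\infty\|S_t\|_{HS}^2dt<\infty$ whose Ornstein–Uhlenbeck process has unbounded paths. So the endpoint cannot be reached for all semigroups.

## 1. Introduction and results

Let $E,H$ be separable real Hilbert spaces and let $A$ generate a $C_0$-semigroup $S$ on $E$. Fix $T>0$ and $1\le p\le q<\infty$. Write
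$$M=\sup_{t\le T}\|S_t\|,\quad \mathcal C=C([0,T];E),\quad x_t^*=\sup_{s\le t}|x_s|,\quad m(\nu)=\Big(\int|x|^q\,\nu(dx)\Big)^{1/q}.$$
Let $\mathcal P_q$ denote the probability measures with finite $q$-th moment and $\mathcal W_p$ the $p$-Wasserstein distance. Let $b$ and $\sigma$ be maps from $[0,T]\times E\times\mathcal P_q(E)$ to $E$ and $L(H,E)$, with $b$ and each $\sigma h$ Borel. We consider the particle system
$$dX^i_t=\big(AX^i_t+b(t,X^i_t,\mu^N_t)\big)dt+\sigma(t,X^i_t,\mu^N_t)\,dW^i_t,\qquad \mu^N=\frac1N\sum_{i=1}^N\delta_{X^i},\tag{1.1}$$
with independent cylindrical Brownian motions $W^i$, and the McKean–Vlasov equation
$$dX_t=\big(AX_t+b(t,X_t,\Gamma_t)\big)dt+\sigma(t,X_t,\Gamma_t)\,dW_t,\qquad\Gamma=\mathrm{Law}(X).\tag{1.2}$$
A subscript $t$ on a measure denotes its time marginal. A *solution* is a probabilistically weak, mild solution with continuous paths. The basic growth condition is the following.

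**(G)** There are $L>0$ and $f\in L^2(0,T)$ such that, for all $s,x,\nu$ and $t\in(0,T]$,
$$|b(s,x,\nu)|+\|\sigma(s,x,\nu)\|\le L(1+|x|+m(\nu)),\qquad\|S_t\sigma(s,x,\nu)\|_{HS}\le f(t)(1+|x|+m(\nu)).$$

### Previous results

After the Lipschitz theory of Bhatt, Kallianpur, Karandikar and Xiong [2], Criens [5, Theorem 3.3] proved $\mathbb E\,\mathcal W_p(\mu^N,\Gamma)^p\to0$ for coefficients that are only continuous. He assumes (G), compactness of $S$, and
$$\int_0^Tt^{-2\alpha}f(t)^2dt<\infty\ \text{ for some }\alpha\in(0,\tfrac12),\qquad q>1/\alpha,\qquad p<q.\tag{1.3}$$
He also assumes symmetric chaotic initial laws with bounded $q$-th moments, existence and uniqueness in law for (1.1), and uniqueness in law for (1.2). The first two conditions in (1.3) come from the factorization method [7].

Criens and Ritter [6] treat controlled, path-dependent equations with i.i.d. initial data. They dispense with uniqueness by considering accumulation points, and they allow a Riesz eigenbasis condition in place of compactness. They retain all of (1.3). Neither paper gives deviation bounds.

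In the variational framework, with Hilbert–Schmidt diffusion coefficients, Hong, Li and Liu [9] prove propagation of chaos for Navier–Stokes systems. Hong, Liu and Yang [10] obtain polynomial coupling rates under local monotonicity. Those results are complementary to ours. In finite dimensions, Bolley [3] proves concentration on path space for regular gradient interactions. Budhiraja, Dupuis and Fischer [4] prove large deviations in the weak topology, under uniqueness and tightness assumptions for controlled equations.

### Main theorem

Fix finite-rank orthogonal projections $\Pi_n\uparrow I$. Put $Q_n=I-\Pi_n$ and $d_K=\mathrm{dist}(\cdot,K)$. Besides (G), we assume the following.

**(S)** Either $\|S_t\|\le e^{\omega t}$ for some $\omega\ge0$ and all $t$, or $\int_0^Tt^{-1/2}f(t)\,dt<\infty$.

**(C)** For all $s$, $R$ and $y\in D(A^*)$, the functions $\langle b(s,\cdot,\cdot),y\rangle$ and $|\sigma(s,\cdot,\cdot)^*y|$ are continuous on $E\times(\{m\le R\},\mathcal W_p)$.

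**(K)** There is $0\le g\in L^2(0,T)$ such that, for all $s$, $t\in(0,T]$, $R$ and nonempty compact $K\subset E$,
$$\limsup_{n\to\infty}\sup_{|x|,m(\nu)\le R}\Big[|Q_nS_tb(s,x,\nu)|+\|Q_nS_t\sigma(s,x,\nu)\|_{HS}-g(t)\big(d_K(x)+\|d_K\|_{L^p(\nu)}\big)\Big]\le0.$$

Fix $\eta\in\mathcal P_q(E)$. Let $\mathcal M\subset\mathcal P_q(\mathcal C)$ be the set of those laws with finite $q$-th moment that come from solutions of (1.2) with $\Gamma_0=\eta$. Put
$$D_N=\inf_{\Gamma\in\mathcal M}\mathcal W_p(\mu^N,\Gamma).$$

**Theorem 1.** *Let $1\le p\le q$ and assume (G), (S), (C), (K).*

*(a) $\mathcal M\neq\emptyset$, and (1.1) has a solution for every initial law in $\mathcal P_q(E^N)$.*

*(b) Take any solutions of (1.1). If $\mathcal W_p(\mu^N_0,\eta)\to0$ in probability and $m(\mu_0^N)$ is bounded in probability, then $D_N\to0$ in probability. If $\mathbb E\,\mathcal W_p(\mu_0^N,\eta)^p\to0$ and $\sup_N\mathbb E\,m(\mu_0^N)^q<\infty$, then $\mathbb E D_N^p\to0$.*

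*(c) Let $\theta\in[0,1]$ satisfy $\|\sigma(s,x,\nu)\|\le L(1+|x|^\theta+m(\nu))$. By (G), $\theta=1$ is always allowed. Put*
$$v_N=N^{\min\{1,\,2(1-\theta)/q\}}\quad(\theta<1),\qquad v_N=(\log N)^2\quad(\theta=1).$$
*For all $\varepsilon,R_0>0$ and $\kappa\in(0,1)$ there are $\delta,c,N_0>0$ such that every solution of (1.1) with $N\ge N_0$ satisfies*
$$\mathbb P\big(\{D_N>\varepsilon\}\cap I_N\big)\le e^{-cv_N}.$$
*Here $I_N=\{\mathcal W_p(\mu_0^N,\eta)\le\delta,\ m(\mu_0^N)\le R_0\}$. When $\theta=1$, this event is further intersected with $\{\max_i|X_0^i|^q\le N^{1-\kappa}\}$.*

If (1.2) is unique in law, then $D_N=\mathcal W_p(\mu^N,\Gamma)$. For exchangeable solutions, (b) then gives $\mathrm{Law}(X^1,\dots,X^k)\to\Gamma^{\otimes k}$ by [16, Proposition I.2.2].

Suppose the systems are defined on one probability space and start from a fixed i.i.d. sequence with law $\eta$. Then (c) and Borel–Cantelli give $D_N\to0$ almost surely, provided $\theta<1$ or $\eta$ has a moment of order greater than $q$. The constants in (c) are obtained by compactness and are not explicit.

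**Theorem 2 (sharpness).**

*(i) For $p=q$ and every $\theta$, the order of $v_N$ cannot be improved.*

*(ii) Without (K), Theorem 1(b) fails, even when (1.2) has a unique solution.*

*(iii) There is a bounded $C_0$-semigroup with $\int_0^\infty\|S_t\|_{HS}^2dt<\infty$ such that $\int_0^tS_{t-s}\,dW_s$ has no version with bounded paths on $[0,2\pi]$. Hence (S) cannot be omitted, even for compact $S$, $b=0$ and $\sigma=I$.*

### What is new

**The noise condition.** For quasi-contractive semigroups we reach $\alpha=0$. This is optimal: for constant $\sigma$, the condition $\|S_\cdot\sigma\|_{HS}\in L^2$ is necessary for the stochastic convolution to be $E$-valued. For general semigroups, (1.3) implies the second alternative in (S) by Cauchy–Schwarz.

**The moments.** Every $q\ge1$ is allowed, and so is $p=q$. In that case (b) says that $D_N\to0$ in probability *if and only if* $\mathcal W_p(\mu^N_0,\eta)\to0$ in probability. No symmetry or independence is needed. For the heat equation on an interval with space-time white noise, (1.3) requires more than four moments, whereas one now suffices.

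**The compactness condition.** Condition (K) is modelled on the measure-of-noncompactness conditions of Darbo and Ambrosetti.

- It holds with $g=0$ when $S$ is compact, because $\|Q_nS_{t/2}\|\to0$.
- It holds with $g=0$ under the eigenbasis condition of [6]. On bounded sets, that condition bounds the coordinates of $S_tb$ and $S_t\sigma$ in a Riesz basis by a fixed $\ell^2$ sequence.
- It holds when $(S_tb,S_t\sigma)$ is $g(t)$-Lipschitz in $(x,\nu)$, for $\mathcal W_p$ and the Hilbert–Schmidt norm. To see this, move $(x,\nu)$ to a nearest point of the compact set $K\times\mathcal P(K)$. On the image of that set, $Q_n\to0$ uniformly.
- It is preserved under sums of coefficients.

**The deviation bounds.** Part (c) requires no modulus of continuity, monotonicity or uniqueness.

Theorem 1 contains [5, Theorem 3.3]. Uniqueness is assumed there on $[0,\infty)$. This makes $\mathcal M$ a singleton, because its elements extend to $[0,\infty)$ by (a) and concatenation. We do not treat the controls or path dependence of [6].

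**Examples.** (1) Take the heat equation in $L^2(\mathbb T^d)$. Let $\sigma(u,\nu)=a(u(\cdot),\nu)\mathcal Q^{1/2}$, where $a$ is bounded and continuous, and $\mathcal Q$ is convolution with a finite measure $\Lambda\ge0$ with $\hat\Lambda\ge0$. Positivity of $\Lambda$ and of the heat kernel gives
$$\|S_t\sigma\|_{HS}^2\le C\sum_k\hat\Lambda(k)e^{-2t|k|^2}.$$
So Dalang's condition $\sum_k\hat\Lambda(k)/(1+|k|^2)<\infty$ suffices. For $d=2$, $a=1$ and $\hat\Lambda(k)=\log^{-2}(2+|k|^2)$, it holds, while (1.3) fails for every $\alpha>0$.

(2) Take the Dirichlet wave equation in $L^2(0,1)\times H^{-1}(0,1)$, with space-time white noise and continuous Nemytskii coefficients of linear growth. On bounded sets, the sine modes beyond the $n$-th contribute $O(1/n)$ to $|b|^2+\|\sigma\|_{HS}^2$. So (K) holds with $g=0$, although $S$ is a unitary group.

## 2. An endpoint maximal inequality

Replacing $f(t)$ by $M\inf_{0<u\le t}f(u)$, we may assume that $f$ is finite and nonincreasing. For $x\in\mathcal C$ put
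$$\mathrm{osc}_\tau(x,h)=\sup\{|x_t-S_{t-s}x_s|:0\le s\le t\le\tau,\ t-s\le h\}.$$
We write $\|\cdot\|_r$ for the $L^r$ norm of a random variable, and BDG for the Burkholder–Davis–Gundy inequality.

**Proposition 3.** *Assume $f\in L^2$ and (S). Let $\phi$ be progressive and let $\psi\ge0$ be continuous, adapted and nondecreasing, with*
$$\|\phi_s\|\le L\psi_s,\qquad\|S_t\phi_s\|_{HS}\le f(t)\psi_s.$$
*Then $Z_t=\int_0^tS_{t-s}\phi_s\,dW_s$ has a continuous version. For $r\ge1$, $h\in(0,T]$ and stopping times $\tau\le T$,*
$$\|\mathrm{osc}_\tau(Z,h)\|_r\le\gamma_r(h)\,\|\psi_\tau\|_r.\tag{2.1}$$
*The function $\gamma_r$ is bounded, satisfies $\gamma_r(0+)=0$, and depends only on $r,L,f,S,T$.*

For diagonal Ornstein–Uhlenbeck processes, continuity at this endpoint is due to Iscoe et al. [11]. A chaining argument for $E$-valued integrands appears in [17]. The point below is that contractivity lets the Hilbert–Schmidt contributions of different scales add in $\ell^2$, while the cross terms involve only the operator norm.

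*Proof.* Suppose first that $r\ge8$, $\tau=T$, $\psi$ is bounded and $\|\psi_T\|_r=1$. Put $\delta_n=T2^{-n}$, $t_n=\delta_n\lfloor t/\delta_n\rfloor$ and $a_n=\delta_n^{1/2}f(\delta_{n+1})$. Since $f$ is monotone, $\sum a_n^2<\infty$. In the second case of (S), also $\sum a_n<\infty$. Define
$$V_n(t)=\int_0^{(t_n-\delta_n)^+}S_{t_n-s}\phi_s\,dW_s,$$
$$\Delta_n(t)=V_{n+1}(t)-S_{t_{n+1}-t_n}V_n(t)=\int_{(t_n-\delta_n)^+}^{(t_{n+1}-\delta_{n+1})^+}S_{t_{n+1}-s}\phi_s\,dW_s.$$

*One scale.* As $t$ varies, there are at most $2^{n+2}$ variables $\Delta_n(t)$. Each is an integral over an interval of length at most $\delta_n$. Its integrand $\Phi$ satisfies $\|\Phi\|\le ML\psi_T$ and $\|\Phi\|_{HS}\le f(\delta_{n+1})\psi_T$. If $Y$ is the running integral, Itô's formula gives
$$|\Delta_n(t)|^2\le a_n^2\psi_T^2+2\int\langle\Phi_s^*Y_s,dW_s\rangle.$$
By BDG, $\|\sup|Y|\|_r\le Ca_n$. By BDG and Hölder's inequality, the last integral therefore has $L^{r/2}$ norm at most $C\delta_n^{1/2}a_n$. Thus $d_n=\max_t|\Delta_n(t)|$ satisfies
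$$\|d_n\|_r^2\le a_n^2+C2^{2n/r}2^{-n/2}a_n\le C(a_n+2^{-n/4})^2.\tag{2.2}$$

*Summing the scales.* Fix $k\ge0$. For $n\ge k$ put
$$U_n(t)=V_n(t)-S_{t_n-t_k}V_k(t),\qquad G_n=\max_t|U_n(t)|.$$
Then $U_k=0$ and $U_{n+1}(t)=S_{t_{n+1}-t_n}U_n(t)+\Delta_n(t)$. In the second case of (S) we simply use $\sup_nG_n\le M\sum_{n\ge k}d_n$.

In the first case, let $v_n(t)$ be the unit vector in the direction of $S_{t_{n+1}-t_n}U_n(t)$, or $0$ if that vector vanishes. It depends on $t$ only through $t_{n+1}$. It is also measurable at the left endpoint of the integral defining $\Delta_n(t)$. So by BDG and the operator norm bound, $\beta_n=\max_t|\langle v_n(t),\Delta_n(t)\rangle|$ satisfies
$$\|\beta_n\|_r\le C2^{n/r}2^{-n/2}.$$
Expanding the square gives $G_{n+1}^2\le(e^{\omega\delta_{n+1}}G_n+\beta_n)^2+d_n^2$. By induction and the triangle inequality in $\mathbb R^2$,
$$\sup_{n\ge k}G_n\le e^{\omega T}\Big(\sum_{n\ge k}\beta_n+\Big(\sum_{n\ge k}d_n^2\Big)^{1/2}\Big).$$
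In both cases, (2.2) shows that $R_k=d_k+\sup_{n\ge k}G_n$ satisfies $\|R_k\|_r\le\epsilon_k$. Here $\epsilon_k\to0$ depends only on $r,L,f,S,T$.

*Continuity.* For dyadic $t$ we have $V_n(t)\to Z_t$ in $L^2$. Hence, almost surely, for all dyadic $t$,
$$|Z_t-S_{t-t_k}V_k(t)|\le \sup_{n\ge k}G_n.\tag{2.3}$$
Let $s\le t\le s+\delta_k$. The difference $S_{t-t_k}V_k(t)-S_{t-s_k}V_k(s)$ vanishes if $t_k=s_k$. Otherwise it equals $S_{t-u}\Delta_k(u)$ with $u=s_k+\delta_{k+1}$. So for dyadic $s,t$ as above,
$$|Z_t-S_{t-s}Z_s|\le(1+M)R_k.\tag{2.4}$$
Along a subsequence, $R_k\to0$ almost surely. By (2.3), the values of $Z$ at dyadic times then form a totally bounded set. On such a set $S_h\to I$ uniformly, so (2.4) makes $Z$ uniformly continuous on the dyadic times. Its continuous extension is a version of $Z$, since $Z$ is right-continuous in $L^2$. Now (2.4) gives (2.1).

*The general case.* Apply the above to $\phi1_{(0,\tau]}$ and $\psi_{\cdot\wedge\tau}1_{\{\tau>0\}}$. The resulting convolution agrees with $Z$ on $[0,\tau]$. Localizing at the hitting times of $\psi$ gives continuity and (2.1) for $r\ge8$ in general. The bound also holds conditionally on $\mathcal F_0$, since $\phi$ and $\psi$ may be multiplied by indicators of $\mathcal F_0$-sets.

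In particular, $\mathrm{osc}_t(Z,h)^8$ is dominated in Lenglart's sense by the continuous increasing process $\gamma_8(h)^8\psi_t^8$. Lenglart's inequality [15, Proposition IV.4.7] transfers such a domination to all powers in $(0,1)$, up to a constant. This proves (2.1) for $r<8$. ∎

## 3. A stability theorem

All three parts of Theorem 1 follow from one statement about perturbed systems. For each $N$ in an infinite set, let $X^1,\dots,X^N$ be continuous adapted processes with
$$X^i_t=S_tX_0^i+\int_0^tS_{t-s}(b_s^i+e_s^i)\,ds+Z^i_t,\qquad Z^i_t=\int_0^tS_{t-s}\sigma_s^i\,dW_s^i.\tag{3.1}$$
The ingredients are as follows.

- $b^i_s=b(s,\hat X^i_s,\hat\mu_s)$ and $\sigma^i_s=\sigma(s,\hat X^i_s,\hat\mu_s)$, where $\hat\mu_s=\frac1N\sum_i\delta_{\hat X^i_s}$.
- $\hat X^i$ is progressive and $|\hat X^i_t-X^i_t|\le\mathrm{osc}_t(X^i,h_N)$, where $h_N\to0$.
- $e^i$ is progressive and $\xi^i_t=\int_0^t|e^i_s|ds<\infty$.

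As before, $\mu^N$ is the empirical measure of the $X^i$. For a family $U=(U^i)$ write $|U|_{N,r}=(\frac1N\sum_i|U^i|^r)^{1/r}$. Put
$$\mathfrak m_t=|X^*_t|_{N,q},\qquad\tau_R=T\wedge\inf\{t:\mathfrak m_t\ge R\}.$$

**Proposition 4.** *Assume (G), (S), (C), (K). Suppose that $\mathfrak m_0\le R_0$ and that, in probability, $\mathcal W_p(\mu_0^N,\eta)\to0$ and $|\xi_{\tau_R}|_{N,q}\to0$ for every $R>R_0$. Then $\mathcal M\ne\emptyset$ and $D_N\to0$ in probability.*

*Proof.* Let $\bar{\mathbb P}$ be the product of $\mathbb P$ and the uniform distribution of the label $i$. We suppress the label, and in this proof $\|\cdot\|_r$ refers to $\bar{\mathbb P}$. Put $\psi_t=1+X_t^*+\mathfrak m_t$. Since $|\hat X_t|\le(2+M)X_t^*$, Proposition 3 applies to $Z$ with a constant multiple of $\psi$.

**Step 1: moments.** For times $\rho\le\rho'\le\rho+h$, equation (3.1) gives, pathwise,
$$\mathrm{osc}_\rho(X,h)\le M\xi_\rho+Ch\psi_\rho+\mathrm{osc}_\rho(Z,h),\tag{3.2}$$
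$$X^*_{\rho'}\le MX^*_\rho+M(\xi_{\rho'}-\xi_\rho)+Ch\psi_{\rho'}+\mathrm{osc}_{\rho'}(Z,h).\tag{3.3}$$
Let $\tau\le T$ be a stopping time common to all particles, and put $\rho_k=kh\wedge\tau\wedge\tau_R$. Then $\|\psi_{\rho_k}\|_q\le1+2\|X^*_{\rho_k}\|_q$. This is finite because $\mathfrak m_{\tau_R}\le R\vee\mathfrak m_0$.

Take $L^q$ norms in (3.3) at consecutive times $\rho_k$. For small $h$, (2.1) lets us absorb the last two terms into the left side. Iterating and letting $R\to\infty$ gives
$$\|X^*_\tau\|_q\le C(1+\|X_0\|_q+\|\xi_\tau\|_q),\tag{3.4}$$
with $C$ independent of $N$ and $\tau$. This argument uses only $\|X_0\|_q<\infty$.

From now on, for $R>R_0$, let
$$\tau=\tau_R\wedge\inf\{t:|\xi_t|_{N,q}\ge1\}.$$
Then $\mathfrak m_\tau\le R$, and $\|\xi_\tau\|_q\to0$ by bounded convergence. From (3.4), (3.2) and (2.1),
$$\limsup_N\mathbb P(\tau<T)\le CR^{-q},\qquad\lim_{h\to0}\limsup_N\|\mathrm{osc}_\tau(X,h)\|_q=0,\tag{3.5}$$
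with $C$ independent of $R$. In particular,
$$\sup_{s\le\tau}\big(|\hat X_s-X_s|+\mathcal W_p(\hat\mu_s,\mu^N_s)\big)\to0\quad\text{in }\bar{\mathbb P}\text{-probability}.\tag{3.6}$$

**Step 2: uniform integrability.** For a sequence $U$ of nonnegative variables indexed by $N$, put
$$[U]=\lim_{\ell\to\infty}\limsup_N\|(U-\ell)^+\|_p.$$
This functional is monotone, subadditive and positively homogeneous. It vanishes on sequences that are bounded in $L^{2p}$ or tend to zero in $L^p$. Hence $[\xi_\tau]=0$. Also $[|X_0|]=0$, because
$$|(|X_0|-\ell)^+|_{N,p}\le\mathcal W_p(\mu_0^N,\eta)+\|(|\cdot|-\ell)^+\|_{L^p(\eta)}.$$

Let $\rho_k=kh\wedge\tau$. Split
$$\sigma_s=\frac{\psi_s\wedge\ell}{\psi_s}\sigma_s+\frac{(\psi_s-\ell)^+}{\psi_s}\sigma_s.$$
Apply (2.1) with $r=2p$ to the first part and with $r=p$ to the second. Letting $\ell\to\infty$ gives
$$[\mathrm{osc}_{\rho_k}(Z,h)]\le C\gamma_p(h)[\psi_{\rho_k}].$$
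Since $\mathfrak m_\tau\le R$, we have
$$[\psi_{\rho_k}]\le2[X^*_{\rho_k}],\tag{3.7}$$
and this is finite by (3.4). For small $h$, (3.3) now yields $[X^*_{\rho_{k+1}}]\le2M[X^*_{\rho_k}]$. Thus $[X^*_\tau]=0$, which means that the variables $(X_\tau^*)^p$ are uniformly integrable.

**Step 3: high modes.** Let $r=p\vee2$ and $J_t=1\{t\le\tau,\ X^*_t\le\ell\}$. We claim that
$$\chi_\ell(t):=\lim_{n\to\infty}\limsup_N\|J_tQ_nX_t\|_r=0\qquad\text{for all }\ell,t.\tag{3.8}$$
The limit exists by monotonicity, and $\chi_\ell\le\ell$.

On $\{J_t=1\}$ we may insert $J_s$ into the integrals in (3.1). The initial term contributes nothing to $\chi_\ell(t)$, since the law of $X_0$ converges to $\eta$ and $J_0|X_0|\le\ell$. Because $J_t|Q_nX_t|\le\ell$, the contribution of $e$ is at most $\ell\wedge M\xi_\tau$, which tends to zero in $L^r$. Put
$$B_n(u,s)=J_s\big(|Q_nS_ub_s|+\|Q_nS_u\sigma_s\|_{HS}\big)\le C_{\ell,R}(1+f(u)).$$
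BDG, Minkowski's inequality and the reverse Fatou lemma give
$$\chi_\ell(t)^2\le C\int_0^t\limsup_n\limsup_N\|B_n(t-s,s)\|_r^2\,ds,\tag{3.9}$$
where $C$ depends only on $r$ and $T$.

Apply (K) with $K=K_k=\{x\in\Pi_kE:|x|\le\ell\}$. By (3.6) and bounded convergence, we may replace $(\hat X_s,\hat\mu_s)$ by $(X_s,\mu_s^N)$ in the resulting bound. Moreover,
$$J_sd_K(X_s)=J_s|Q_kX_s|,\qquad J_s\|d_K\|_{L^p(\mu_s^N)}\le|J_sQ_kX_s|_{N,r}+\big|X_\tau^*1_{\{X^*_\tau>\ell\}}\big|_{N,p}.$$
Let $\epsilon_\ell$ be the upper limit in $N$ of the $L^r$ norm of the last term. That term is at most $R$, so Step 2 gives $\epsilon_\ell\to0$ as $\ell\to\infty$. Letting $k\to\infty$, we obtain from (3.9)
$$\chi_\ell(t)^2\le C\int_0^tg(t-s)^2\big(\chi_\ell(s)^2+\epsilon_\ell^2\big)ds,$$
with $C$ independent of $\ell$.

Choose $\lambda$ with $C\int_0^Te^{-\lambda u}g(u)^2du\le\frac12$. Multiplying by $e^{-\lambda t}$ and taking the supremum over $t$ gives $\sup_t\chi_\ell(t)\le C'\epsilon_\ell$. Since $\chi_\ell$ is nondecreasing in $\ell$, (3.8) follows.

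**Step 4: tightness.** Given $\epsilon>0$, use (3.4), (3.5) and (3.8) to choose $R,\ell,h,k$, in this order, with the following property. For large $N$, with $\bar{\mathbb P}$-probability at least $1-\epsilon$,
$$\tau=T,\qquad X^*_T\le\ell,\qquad\mathrm{osc}_T(X,h)\le\epsilon,\qquad\max_{jh\le T}|Q_kX_{jh}|\le\epsilon.$$
On this event, $X$ is uniformly within $(1+M)\epsilon$ of a function equal to $S_{t-jh}y_j$ on each interval $[jh,(j+1)h)$, with $y_j\in K_k$. These functions form a totally bounded set. Hence the laws of $X$ under $\bar{\mathbb P}$ are tight on $\mathcal C$.

Now fix any $R>R_0$ and $\epsilon>0$. Choose compact sets $C_j\subset\mathcal C$ and, by Step 2, numbers $\ell_j$ such that for all $N$ and $j\ge1$,
$$\bar{\mathbb P}(X\notin C_j)+\bar{\mathbb E}\big[(X_\tau^*)^p;X^*_\tau>\ell_j\big]\le\epsilon4^{-j}.$$
Let $\mathcal B=\{\Gamma:\int(x_T^*)^qd\Gamma\le R^q\}$, with the metric $\mathcal W_p$. The set
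$$\mathcal K=\Big\{\Gamma\in\mathcal B:\ \Gamma(C_j^c)+\int_{\{x_T^*>\ell_j\}}(x^*_T)^pd\Gamma\le2^{-j}\text{ for all }j\Big\}$$
is compact. By Markov's inequality,
$$\mathbb P(\tau=T,\ \mu^N\notin\mathcal K)\le\epsilon.\tag{3.10}$$

**Step 5: identification.** We use the martingale argument of [16, 5], with a cutoff that avoids second moments. For $y\in D(A^*)$ and $(x,\Gamma)\in\mathcal C\times\mathcal P_q(\mathcal C)$, let $\Theta$ be either of
$$Y_t=\langle x_t-x_0,y\rangle-\int_0^t\big(\langle x_s,A^*y\rangle+\langle b(s,x_s,\Gamma_s),y\rangle\big)ds,\qquad Y_t^2-\int_0^t|\sigma(s,x_s,\Gamma_s)^*y|^2ds.$$

We need two standard facts, used in the same way in [5]. First, if all these processes are local martingales under $\Gamma$, then on an extension of the space there is one cylindrical Brownian motion $W$ with $Y=\int\langle\sigma^*y,dW\rangle$ for all $y$ [14, Theorem 3.1]. Second, this analytically weak formulation is equivalent to the mild one [13, Theorem 13]. The required integrability follows from (G). Thus such a $\Gamma$ belongs to $\mathcal M$ if $\Gamma_0=\eta$.

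Put
$$\zeta_t=1\wedge(\ell+1-x_t^*)^+,\qquad\Theta^\ell_t=\zeta_t\Theta_t-\int_0^t\Theta_s\,d\zeta_s.$$
The function $\zeta$ is monotone and vanishes once $x^*_t\ge\ell+1$. So, by (G) and (C), $\Theta^\ell_t$ is bounded and continuous on $\mathcal C\times\mathcal B$. For $s<t$ and a bounded continuous function $\varphi$ of $x|_{[0,s]}$, the functional
$$F(\Gamma)=\int(\Theta^\ell_t-\Theta^\ell_s)(x,\Gamma)\,\varphi(x)\,\Gamma(dx)$$
is therefore continuous on $\mathcal B$. We have $\Theta^\ell=\Theta$ up to the time $\inf\{t:|x_t|\ge\ell\}$. Consequently, if $\Gamma_0=\eta$ and all these functionals vanish at $\Gamma$, then $\Gamma\in\mathcal M$.

The weak form of (3.1) and Itô's formula give
$$\Theta^\ell_{t\wedge\tau}(X^i,\mu^N)=\int_0^{t\wedge\tau}\zeta\,d\Theta=\mathcal N^i_t+\mathcal E^i_t.$$
Here $\mathcal N^i$ is an Itô integral against $W^i$, whose integrand is bounded uniformly in $i$ and $N$. The remainder satisfies
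$$\sup_t|\mathcal E_t|\le C\xi_\tau+C\sum_c\int_0^\tau\zeta_u\,|c(u,\hat X_u,\hat\mu_u)-c(u,X_u,\mu^N_u)|\,du,$$
where $c$ runs over $\langle b,y\rangle$ and $|\sigma^*y|^2$. The last integrand is bounded. For each $u$, it tends to zero in probability on $\{\tau=T\}$, by (C), (3.6) and Step 4. Hence $\bar{\mathbb E}[1_{\{\tau=T\}}\sup_t|\mathcal E_t|]\to0$.

The variables $\varphi(X^i)(\mathcal N^i_t-\mathcal N^i_s)$ are orthogonal for different $i$. Their average is thus $O(N^{-1/2})$ in $L^2$. We conclude that $1_{\{\tau=T\}}F(\mu^N)\to0$ in probability.

Finally, fix $\varepsilon>0$ and consider the compact set $\{\Gamma\in\mathcal K:\mathrm{dist}(\Gamma,\mathcal M)\ge\varepsilon\}$, where the distance to the empty set is infinite. The functionals $F$ and $\mathcal W_p(\Gamma_0,\eta)$ have no common zero on it. So a finite sum of their absolute values is bounded below there by a positive constant. With (3.5) and (3.10), this gives
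$$\limsup_N\mathbb P(D_N\ge\varepsilon)\le\epsilon+CR^{-q}.$$
Let $\epsilon\to0$ and $R\to\infty$. In particular $D_N$ is finite, so $\mathcal M\ne\emptyset$. ∎

## 4. Proof of Theorem 1

### Part (a)

Choose deterministic initial points with $\mathcal W_q(\mu_0^N,\eta)\to0$. Take $e=0$, $h_N=T/N$, and $\hat X^i_s=S_{s-jh_N}X^i_{jh_N}$ on $[jh_N,(j+1)h_N)$. Then (3.1) is an explicit recursion, and its paths are continuous by Proposition 3. Proposition 4 gives $\mathcal M\ne\emptyset$.

For fixed $N$, (1.1) is an equation on $E^N$ without measure dependence. It inherits (G), (S) and (C). It also inherits (K), for the projections $\Pi_n^{\oplus N}$. Indeed, let $\mathbf K\subset E^N$ be compact and let $K$ be the union of its coordinate projections. Then $d_K(x_i)\le d_{\mathbf K}(x_1,\dots,x_N)$ for all $i$. So the existence result just proved applies to (1.1).

### Part (b)

Take $e=0$ and $\hat X=X$. Condition on the $\mathcal F_0$-event $\{\mathfrak m_0\le R_0\}$, apply Proposition 4, and let $R_0\to\infty$. This proves the first assertion.

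For the second, note that $D_N\le\mathfrak m_T+C$. It suffices to show that $\mathfrak m_T^p$ is uniformly integrable. If $p<q$, this follows from (3.4). If $p=q$, the inequality
$$(\mathfrak m_t-\ell)^+\le|(X_t^*-\ell)^+|_{N,q}$$
gives $[\mathfrak m_t]\le[X^*_t]$. So (3.7), and with it Step 2, holds with $\tau=T$. Hence $[\mathfrak m_T]=0$.

### Part (c)

We condition on the unlikely event and regard the resulting drift as a control, in the spirit of [4]. The next lemma goes back to Föllmer. The proof follows Léonard [12].

**Lemma 5.** *Let $W$ be a cylindrical Brownian motion, $\mathbb P(B)>0$ and $\tilde{\mathbb P}=\mathbb P(\cdot\mid B)$. There is a predictable $u$ such that $W-\int u\,ds$ is a cylindrical Brownian motion under $\tilde{\mathbb P}$ and*
$$\tilde{\mathbb E}\int_0^T|u_s|^2ds\le2\log\frac1{\mathbb P(B)}.$$

*Proof.* Let $k$ be a bounded elementary predictable process. Jensen's inequality, applied to the exponential martingale, gives
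$$\tilde{\mathbb E}\Big[\int\langle k,dW\rangle-\frac12\int|k|^2ds\Big]\le\log\frac1{\mathbb P(B)}.$$
By scaling $k$, the functional $k\mapsto\tilde{\mathbb E}\int\langle k,dW\rangle$ has squared norm at most $2\log(1/\mathbb P(B))$ on $L^2(\tilde{\mathbb P}\otimes ds)$. Let $u$ be its predictable Riesz representative. The coordinates of $W-\int u\,ds$ are then continuous $\tilde{\mathbb P}$-martingales with the same brackets as those of $W$. Lévy's theorem finishes the proof. ∎

Suppose (c) fails. Then, along a subsequence, there are solutions and numbers $\delta=\delta_N\to0$ such that $B_N=\{D_N>\varepsilon\}\cap I_N$ satisfies $\log(1/\mathbb P(B_N))=o(v_N)$.

Work under $\tilde{\mathbb P}=\mathbb P(\cdot\mid B_N)$ and apply Lemma 5 to $(W^1,\dots,W^N)$. The system takes the form (3.1), with $\hat X=X$ and $e^i=\sigma^iu^i$. Put
$$z_i=\|u^i\|_{L^2(0,T;H)},\qquad z^2=\sum_iz_i^2.$$
Then $z^2/v_N\to0$ in probability. The initial conditions required by Proposition 4 hold, since $B_N\subset I_N$.

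We show below that $|\xi_{\tau_R}|_{N,q}\to0$ in probability for each $R>R_0$. Proposition 4 then gives $\tilde{\mathbb P}(D_N>\varepsilon)\to0$. This is a contradiction, because that probability equals one.

Fix $R$, and allow constants to depend on it. Put $\Psi^i_t=1+R+X^{i,*}_t$ and $\Psi_i=\Psi^i_{\tau_R}$. Then
$$\frac1N\sum_i\Psi_i^q\le C,\qquad\xi^i_{\tau_R}\le C\Psi_i^\theta z_i.\tag{4.1}$$

*Case $\theta<1$.* Let $s=q/(1-\theta)$. Hölder's inequality and (4.1) give
$$|\xi_{\tau_R}|_{N,q}\le C\Big(\frac1N\sum_iz_i^s\Big)^{1/s}\le CzN^{-\min\{1/2,\,1/s\}}=Cz\,v_N^{-1/2}\to0.$$

*Case $\theta=1$.* Here $z/\log N\to0$ in probability. Let $r=2q/\kappa$. For each $i$, define
$$\rho_k=\tau_R\wedge\inf\Big\{t:t+\int_0^t|u^i_s|ds\ge kh\Big\}.$$
By (3.3),
$$\Psi^i_{\rho_{k+1}}\le M\Psi^i_{\rho_k}+Ch\Psi^i_{\rho_{k+1}}+\mathrm{osc}_{\rho_{k+1}}(Z^i,h).$$
For fixed $N$, the process $\Psi^i$ is bounded up to $\tau_R$. For small $h$, independent of $i$ and $N$, (2.1) therefore gives $\|\Psi^i_{\rho_{k+1}}\|_r\le2M\|\Psi^i_{\rho_k}\|_r$.

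Put $\Xi_i=\sum_{k\ge0}(4M)^{-k}\Psi^i_{\rho_k}$. Since $\Psi^i_0\le CN^{(1-\kappa)/q}$, we get
$$\|\max_i\Xi_i\|_r\le CN^{1/r}N^{(1-\kappa)/q}=CN^{(1-\kappa/2)/q}.$$
We have $\rho_k=\tau_R$ as soon as $kh>T+\sqrt T z$. Hence $\Psi_i\le Ce^{Cz}\Xi_i$. By (4.1) and Cauchy–Schwarz,
$$|\xi_{\tau_R}|_{N,q}^q\le C\Big(\frac1N\sum_i\Psi_i^qz_i^{2q}\Big)^{1/2}\le Cz^qe^{Cz}\Big(\frac1N\max_i\Xi_i^q\Big)^{1/2}.$$
In probability, the last factor is $O(N^{-\kappa/4})$, while $z^qe^{Cz}\le N^{o(1)}$. This proves (c). ∎

## 5. Proof of Theorem 2

### (i) The speeds

Take $E=H=\mathbb R$, $A=0$, $\sigma(x)=(1+x^2)^{\theta/2}$, $b=\frac12\sigma\sigma'$ and $X_0^i=0$. The coefficients are Lipschitz. The solution is $X^i=F^{-1}(W^i)$, where $F(x)=\int_0^xdy/\sigma(y)$.

We have $D_N\ge|X_T|_{N,p}-C$. So for a large constant $a$, each of the events
$$\{X_T^1>aN^{1/p}\},\qquad\{X^i_T>a\text{ for all }i\}$$
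implies $D_N>\varepsilon$. Their probabilities are at least $\exp(-CF(aN^{1/p})^2)$ and $e^{-CN}$. At infinity, $F(x)$ is of order $x^{1-\theta}$ for $\theta<1$, and of order $\log x$ for $\theta=1$. Hence $\mathbb P(D_N>\varepsilon)\ge e^{-Cv_N}$ for $N\ge2$.

### (ii) Failure without (K)

The example reflects the fact that uniqueness does not imply continuous dependence in infinite dimensions [8]. Take $E=\ell^2$ with its standard basis $(e_n)$, and $T=1$, $A=0$, $\sigma=0$. Put
$$b(x)=(1\wedge|x|^{1/2})\sum_n\varphi_n(x)e_n,\qquad\varphi_n(x)=1\wedge\big(n(4x_n-3|x|)-1\big)^+.$$
At each point at most one $\varphi_n$ is nonzero, and the sum is locally finite away from $0$. So $b$ is bounded and continuous.

Since $\varphi_n(x)=0$ when $x_n\le1/n$, the only solution starting from $0$ is $0$. Now start all $N$ particles at $2e_N/N$. Then $X^i_t=s(t)e_N$, with $s'=1\wedge\sqrt s$, is a solution, and $s(1)\ge1/4$. Thus $\mathcal W_p(\mu_0^N,\delta_0)\to0$ but $D_N\ge1/4$.

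### (iii) Failure without (S)

Veraar and van Winden [17] recently used conditional bases to obtain unbounded stochastic convolutions with scalar noise. Their integrands are necessarily random. We also use a conditional basis, but our noise is cylindrical and our integrand is the identity.

**The semigroup.** By Babenko's theorem [1], a separable complex Hilbert space $G$ of infinite dimension has a normalized conditional Schauder basis $(e_n)$. This basis and its dual basis cannot both be Bessel sequences, since it would then be a Riesz basis. Passing to the normalized dual basis if necessary, we find $w\in G$ such that $c_n=|\langle e_n,w\rangle|$ is not in $\ell^2$. Choose $a_n>0$ with
$$\sum a_n^2<\infty,\qquad\sum a_nc_n=\infty.$$

We choose positive integers $\lambda_n$ and $\omega_j$ recursively. Start with $\lambda_1=1$. Given $\lambda_n$, let $B_n$ be the next block of $d_n=\lceil a_n^2\lambda_n\rceil$ indices $j\ge1$, and write $\lambda(j)=\lambda_n$ for $j\in B_n$. Choose the $\omega_j$ for $j\in B_n$, and then $\lambda_{n+1}$, so that
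$$\omega_j\ge2^j\lambda(j),\qquad\omega_j\ge10\,\omega_{j-1},\qquad\lambda_{n+1}\ge2\Omega_n,$$
where $\omega_0=0$ and $\Omega_n=\lambda_n+\max_{j\in B_n}\omega_j$. Then $\sum d_n/\lambda_n<\infty$.

Let $E$ be the orthogonal sum of $G$ and spaces $E_n^0$ of dimension $d_n-1$. Put $E_n=\mathbb Ce_n\oplus E_n^0$. The natural projections $P_n$ onto $E_n$ have uniformly bounded partial sums, and these converge strongly to $I$. Choose an orthonormal basis $(u_j)_{j\in B_n}$ of $E_n$ with $\langle u_j,e_n\rangle=d_n^{-1/2}$. Define
$$S_tu_j=e^{(-\lambda(j)+i\omega_j)t}u_j.$$

Given $t>0$, let $n$ be the first index with $t\Omega_n>1$. Then
$$\|S_t\|\le\Big\|\sum_{k<n}P_k\Big\|+C\sum_{k<n}t\Omega_k+C\sum_{k\ge n}e^{-\lambda_kt}\le C',$$
because $\Omega_{k+1}\ge2\Omega_k$, and $\lambda_kt\ge2^{k-n}$ for $k>n$. So $S$ is a bounded $C_0$-semigroup. Splitting $E$ into $G^\perp$ and $G$ gives
$$\|S_t\|_{HS}\le\Big(\sum_nd_ne^{-2\lambda_nt}\Big)^{1/2}+C\sum_ne^{-\lambda_nt}.$$
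This function belongs to $L^2(0,\infty)$, since $\sum d_n/\lambda_n$ and $\sum\lambda_n^{-1/2}$ are finite.

**Unboundedness.** Regard $E$ as a real Hilbert space and let $X_t=\int_0^tS_{t-s}dW_s$. Suppose $X$ has a version with bounded paths on $[0,2\pi]$. By the Fernique–Landau–Shepp theorem, the supremum of $|X_t|$ over rational $t\in[0,2\pi]$ then has finite expectation.

The integers $\omega_j+l$, for $0\le l<\lambda(j)$, are distinct. Hence the functions $(2\pi)^{-1/2}e^{i(\omega_j+l)s}u_j$ and their multiples by $i$ are orthonormal in the real space $L^2(0,2\pi;E)$. The conditional expectation of $X_t$, given their Wiener integrals for $j\le J$, is
$$\frac1{\sqrt{2\pi}}\sum_{j\le J}\sum_{0\le l<\lambda(j)}g_{j,l}\,\frac{e^{i(\omega_j+l)t}-e^{(-\lambda(j)+i\omega_j)t}}{\lambda(j)+il}\,u_j.$$
Here the real and imaginary parts of the $g_{j,l}$ are independent standard Gaussians.

On $[1,2\pi]$, the decaying exponentials contribute at most $C\sum_je^{-\lambda(j)}\le C\sum_nd_n/\lambda_n$ to the expected supremum. Pairing with $w$ and using Jensen's inequality, we obtain
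$$\sup_J\mathbb E\sup_{1\le t\le2\pi}\Big|\sum_{j\le J}e^{i\omega_jt}p_j(t)\Big|<\infty,\qquad p_j(t)=\langle u_j,w\rangle\sum_{0\le l<\lambda(j)}\frac{g_{j,l}e^{ilt}}{\lambda(j)+il}.\tag{5.1}$$
The $p_j$ are independent. For $j\in B_n$ we have $|\langle u_j,w\rangle|=c_nd_n^{-1/2}$. So, for every $t$,
$$\mathbb E|p_j(t)|\ge c\,c_n(d_n\lambda_n)^{-1/2},\qquad\mathbb E\|p_j'\|_\infty\le C\lambda(j).$$

We now align the phases, as in the classical argument for lacunary series. Put $t_0=1$. Let $t_j$ be the first $t\ge t_{j-1}$ with $e^{i\omega_jt}p_j(t_{j-1})=|p_j(t_{j-1})|$. For $j\le J$,
$$t_J-t_{j-1}\le\sum_{k\ge j}\frac{2\pi}{\omega_k}\le\frac7{\omega_j}.$$
In particular $t_J<2\pi$ and $\omega_j(t_J-t_j)\le0.7$. Therefore
$$\mathrm{Re}\sum_{j\le J}e^{i\omega_jt_J}p_j(t_J)\ge\frac12\sum_{j\le J}|p_j(t_{j-1})|-7\sum_{j\le J}\frac{\|p_j'\|_\infty}{\omega_j}.$$
The last sum has expectation at most $C\sum_j2^{-j}$. The time $t_{j-1}$ is independent of $p_j$. So as $J\to\infty$, the expectation of the first sum increases to at least
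$$c\sum_nc_n\sqrt{d_n/\lambda_n}\ge c\sum_na_nc_n=\infty.$$
This contradicts (5.1).

With $H=E$, $b=0$, $\sigma=I$ and $T=2\pi$, conditions (G), (C) and (K) hold, but (1.2) has no continuous solution. ∎

## References

1. K. I. Babenko, On conjugate functions, *Dokl. Akad. Nauk SSSR* 62 (1948).
2. A. G. Bhatt, G. Kallianpur, R. L. Karandikar, J. Xiong, On interacting systems of Hilbert-space-valued diffusions, *Appl. Math. Optim.* 37 (1998).
3. F. Bolley, Quantitative concentration inequalities on sample path space for mean field interaction, arXiv:math/0511752.
4. A. Budhiraja, P. Dupuis, M. Fischer, Large deviation properties of weakly interacting processes via weak convergence methods, *Ann. Probab.* 40 (2012).
5. D. Criens, Propagation of chaos for weakly interacting mild solutions to stochastic partial differential equations, arXiv:2107.13397.
6. D. Criens, M. Ritter, Set-valued propagation of chaos for controlled path-dependent McKean–Vlasov SPDEs, arXiv:2312.08331.
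7. G. Da Prato, S. Kwapień, J. Zabczyk, Regularity of solutions of linear stochastic equations in Hilbert spaces, *Stochastics* 23 (1987).
8. F. S. De Blasi, G. Pianigiani, Uniqueness for differential equations implies continuous dependence only in finite dimension, *Bull. London Math. Soc.* 18 (1986).
9. W. Hong, S. Li, W. Liu, McKean–Vlasov stochastic partial differential equations: existence, uniqueness and propagation of chaos, arXiv:2306.15508.
10. W. Hong, W. Liu, L. Yang, Mean-field stochastic PDEs: well-posedness and quantitative dimension-free propagation of chaos, arXiv:2607.17195.
11. I. Iscoe, M. B. Marcus, D. McDonald, M. Talagrand, J. Zinn, Continuity of $\ell^2$-valued Ornstein–Uhlenbeck processes, *Ann. Probab.* 18 (1990).
12. C. Léonard, Girsanov theory under a finite entropy condition, *Séminaire de Probabilités XLIV* (2012).
13. M. Ondreját, Uniqueness for stochastic evolution equations in Banach spaces, *Dissertationes Math.* 426 (2004).
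14. M. Ondreját, Integral representations of cylindrical local martingales in every separable Banach space, *Infin. Dimens. Anal. Quantum Probab. Relat. Top.* 10 (2007).
15. D. Revuz, M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
16. A.-S. Sznitman, Topics in propagation of chaos, *Lecture Notes in Math.* 1464, Springer, 1991.
17. M. Veraar, J. van Winden, No free lunch for continuity of stochastic convolutions, arXiv:2609.12688.
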